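\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A direct proof of local inertness for Poincar\'{e} duality complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basu, Chenery, Huang, Stanton and Theriault gave homological conditions under which the top cell of a Poincar\'{e} duality complex is attached by an inert map, once an explicit finite set of primes is inverted. We give a short proof of their theorem that covers both parities of the connectivity and uses no earlier result on inertness. The proof needs weaker hypotheses, and the set of primes it inverts does not grow with the Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

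Attaching a cell to a space kills some homotopy classes and usually creates others. For the top cell of a Poincar\'{e} duality complex, it often happens that none are created. Let $M$ be such a complex, simply-connected and of dimension $n$, and let
\[S^{n-1}\xrightarrow{f}\overline{M}\xrightarrow{i}M\]
be the homotopy cofibration attaching its single top cell. The map $f$ is \emph{inert} if $\Omega i$ has a right homotopy inverse.

Halperin and Lemaire~\cite{HL} showed that $f$ is rationally inert whenever the algebra $H^*(M;\mathbb{Q})$ needs at least two generators. F\'elix and Tanr\'e~\cite{FT} obtained an analogue for loop space homology over fields of large characteristic. Integrally, Theriault~\cite{T} proved that $f$ is inert if a sphere of the bottom dimension is a proper retract of $M$, and Huang~\cite{Hu} gave criteria that transfer inertness from one complex to another. Recently, Basu, Chenery, Huang, Stanton and Theriault obtained the following local result. Write $r_k$ for the rank of $H_k(M;\mathbb{Z})$.

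\begin{theorem}[{\cite[Theorem 1.1]{BCHST}}]
\label{thm:source}
Let $M$ be an $(m-1)$-connected Poincar\'{e} duality complex of dimension $n$, where $2\leq m<n$ and $r_m\geq 1$.
\begin{enumerate}
\item For $m$ odd, $f$ is inert after localising away from the primes $p\leq\frac{n-m+3}{2}$.
\item For $m$ even, let $\mathcal{S}$ be the set of even $k$ with $m\leq k\leq 2m-2$ such that $H_k(M;\mathbb{Z})\neq 0$ and $H_*(M;\mathbb{Z})$ vanishes in odd degrees below $k$. Let $s=\max(\mathcal{S})$. Assume that $H_k(M;\mathbb{Z})$ is torsion-free for $k\in\mathcal{S}$. Assume also that either $r_{s+1}\geq 1$, or $s=2m-2$ and the cup product $\mathrm{Sym}^2H^m(M;\mathbb{Q})\to H^{2m}(M;\mathbb{Q})$ is not injective. Then $f$ is inert after localising away from the primes
\[p\leq B=\frac{n+\sum_{k\in\mathcal{S},\,k\neq s}r_k(k-1)+(r_s-1)(s-1)+3-s}{2}.\]
\end{enumerate}
\end{theorem}

The original wording of part (2) denotes the bottom degree both by $m$ and by $2m$. We call it $m$ throughout, as is done in~\cite[Section 5]{BCHST}.

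The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:source}. We deduce it from the following stronger statement.

\begin{theorem}
\label{thm:main}
Let $M$ be an $(m-1)$-connected Poincar\'{e} duality complex of dimension $n\geq 2m\geq 4$, and suppose that $\pi_q(M)\otimes\mathbb{Q}\neq 0$ for some odd $q\leq 2m-1$. Let $b=\frac{n+2}{2}$ if $m=2$ and $r_2\geq 2$, and let $b=\frac{n-m+3}{2}$ otherwise. Then $f$ is inert after localising away from the primes $p\leq b$.
\end{theorem}

We compare the two approaches. In~\cite{BCHST}, part (1) of Theorem~\ref{thm:source} is quoted from~\cite{T}, and part (2) is reduced to it. The reduction builds a tower of spherical fibrations over $M$, with a stage for each homology generator whose degree lies in $\mathcal{S}$. Each stage is a Poincar\'{e} duality complex, and a comparison theorem carries inertness down the tower.

The proof here needs neither the tower, the comparison theorem, nor the result of~\cite{T}. It works with $M$ and one map $w\colon S^q\to M$, and has two steps. First, a cup product in the mapping cone of $w$ shows that $\Omega S^q$ is a factor of $\Omega M$. Multiplication by the class of $w$ is therefore split injective on $H_*(\Omega M)$. Second, the homotopy fibre $F$ of $i$ has the homology of $\Omega M$, shifted in degree, and Poincar\'{e} duality realises this multiplication by a map out of $F$ that is constant on $\Omega M\subset F$. This forces $\Omega M\to F$ to be null homotopic, which is inertness. Apart from textbook homotopy theory, we use only classical results of Cartan, Serre and G.\,W.~Whitehead, which are stated where they are needed.

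Several ideas are borrowed. Playing the top cell off against the cell dual to a sphere is the theme of~\cite{BT,T}, and the map in Proposition~\ref{prop:collapse} is a relative of the co-action used in~\cite{T}. The cover that defines it comes from the classical bound for Lusternik--Schnirelmann category in terms of dimension and connectivity. Our use of the reduced diagonal follows Berstein and Hilton's approach to Hopf invariants~\cite{BH}. Seeking an odd rational homotopy class, and representing even cohomology classes by maps to loops on spheres, are both features of~\cite{BCHST}.

Section~\ref{sec:path} proves the criterion for inertness that forms the second step, and Section~\ref{sec:sphere} carries out the first. Section~\ref{sec:local} combines them to prove Theorems~\ref{thm:main} and~\ref{thm:source}.

\section{Inertness and the path fibration}
\label{sec:path}

Throughout this section $M$ is an $(m-1)$-connected Poincar\'{e} duality complex of dimension $n\geq 2m\geq 4$. Fix a map $w\colon S^q\to M$ with $m\leq q\leq 2m-1$, and form the homotopy fibration
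\[Y\xrightarrow{j}S^q\xrightarrow{w}M.\]
Let $N$ be the product of the orders of the stable stems $\pi_k^S$ for $0<k<q-m$.

\begin{theorem}
\label{thm:criterion}
Localise away from a set of primes containing the prime divisors of $N$. If $j$ is null homotopic, then $f$ is inert.
\end{theorem}

We work integrally until the proof of the theorem. Let $G$ be the monoid of Moore loops on $M$, let $E$ be the contractible space of Moore paths starting at the basepoint, and let $F\subset E$ consist of the paths ending in $\overline{M}$. Then $G$ acts on $E$ and $F$ from the left, and there is a homotopy fibration
\[\Omega\overline{M}\xrightarrow{\Omega i}G\xrightarrow{\partial}F\]
in which $\partial$ is the inclusion. Hence $f$ is inert if $\partial$ is null homotopic.

Lifting the characteristic map of the top cell to $E$ and acting by $G$ gives a map $G\times(D^n,S^{n-1})\to(E,F)$. It is a homology isomorphism by excision. So there is a class $\iota\in H_{n-1}(F)$ such that
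\begin{equation}
\label{eq:free}
H_k(G)\longrightarrow\widetilde{H}_{k+n-1}(F),\qquad x\longmapsto x\cdot\iota,
\end{equation}
is an isomorphism for all $k$. Let $\overline{w}\in H_{q-1}(G)$ be the Hurewicz image of the adjoint of $w$, and write $G_+$ for $G$ with a disjoint basepoint.

\begin{proposition}
\label{prop:collapse}
There is a $G$-equivariant map $\gamma\colon F\to G_+\wedge S^{n-q}$ such that $\gamma\circ\partial$ is constant and $\gamma_*(\iota)=N\overline{w}\times[S^{n-q}]$.
\end{proposition}

The construction begins with a cover of $\overline{M}$. By duality, $\overline{M}$ has no homology above degree $n-m$, and $H_{n-m}(\overline{M})\cong H^m(M)$ is free. We may therefore take $\overline{M}$ to be a finite simplicial complex of dimension at most $n-m$, based at a vertex~\cite[Proposition 4C.1 and Theorem 2C.5]{Ha}. Let $U_0$ be its $(n-2m)$-skeleton. Let $V_0$ be the subcomplex of the barycentric subdivision spanned by the barycentres of the remaining simplices. These simplices have at most $m$ different dimensions, so $\dim V_0\leq m-1$.

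Each simplex of the subdivision is the join of a face in $U_0$ and a face in $V_0$. Cutting the joins halfway gives $\overline{M}=U\cup V$, where $U$ and $V$ are closed subpolyhedra that deformation retract onto $U_0$ and $V_0$. As $M$ is $(m-1)$-connected, the inclusion $V\to M$ is null homotopic. Choose paths $c_v$ in $M$ from $v$ to the basepoint, depending continuously on $v\in V$.

Let $L=\overline{M}/U$. For a path $\omega\in F$ with endpoint $v$, define
\[\theta\colon F\longrightarrow G_+\wedge L,\qquad
\theta(\omega)=\begin{cases}(\omega c_v)\wedge v&\text{if }v\in V,\\ *&\text{if }v\in U.\end{cases}\]
This map is $G$-equivariant, and $\theta\circ\partial$ is constant. For $m\leq k\leq 2m-1$ and $y\in H^{n-k}(M,U)$, the slant product with the restriction of $y$ to $L$ gives a class
\[a(y)=\theta_*(\iota)/y\in H_{k-1}(G).\]
Let $\sigma\colon H_{k-1}(G)\to H_k(M)$ be the homology suspension, which is induced by the evaluation map $\mathrm{ev}\colon\Sigma(G_+)\to M$.

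\begin{lemma}
\label{lem:duality}
We have $\sigma(a(y))=\pm[M]\cap y$. Consequently, $\sigma\circ a\colon H^{n-k}(M,U)\to H_k(M)$ is onto for $m\leq k\leq 2m-1$.
\end{lemma}

\begin{proof}
The diagonal $\Delta\colon M\to M\wedge(M/U)$ extends over $M\cup C\overline{M}$ by sending a point $(v,t)$ of the cone to $c_v(t)\wedge v$. This expression is read as the basepoint when $v\in U$. Consider the composite
\[SF\simeq E\cup CF\longrightarrow M\cup C\overline{M}\longrightarrow M\wedge(M/U),\]
where $SF$ is the unreduced suspension and the equivalence comes from shrinking paths. By the definition of $\iota$, it takes the suspension of $\iota$ to $\pm\Delta_*[M]$.

Rescale paths to have length one. On the suspension line through $\omega$, the composite is the path $t\mapsto\omega(t)\wedge\omega(t)$ followed by $t\mapsto c_v(t)\wedge v$. Deform the first of these through the paths
\[t\longmapsto\omega(t)\wedge\omega(\max(t,u)),\qquad 0\leq u\leq 1.\]
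The endpoints stay fixed, and the final path is $t\mapsto\omega(t)\wedge v$. Thus the composite is homotopic to the suspension of $\theta$ followed by $\mathrm{ev}\wedge\mathrm{incl}\colon\Sigma(G_+)\wedge L\to M\wedge(M/U)$. Taking slant products with $y$ gives
\[\sigma(a(y))=\pm\Delta_*[M]/y=\pm[M]\cap y.\]
Finally, $H^{n-k}(M,U)\to H^{n-k}(M)$ is onto because $n-k>\dim U_0$. The second assertion now follows from Poincar\'{e} duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collapse}]
By the homology suspension theorem~\cite{W}, $\sigma$ is injective on $H_t(G)$ for $0<t<2m-2$, and its kernel on $H_{2m-2}(G)$ is spanned by Pontryagin products of classes of degree $m-1$. Lemma~\ref{lem:duality}, applied with $k=q$ and $k=m$, therefore lets us write
\begin{equation}
\label{eq:w}
N\overline{w}=a(Ny_0)+\sum_{t=1}^{r}a(y_t)u_t,
\end{equation}
where $y_0\in H^{n-q}(M,U)$, and $y_t\in H^{n-m}(M,U)$ and $u_t\in H_{m-1}(G)$ for $t\geq 1$. The sum is empty unless $q=2m-1$. If $H_q(M)=0$ we take $y_0=0$.

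We represent these cohomology classes by maps from $L$ to spheres. Since $\dim L\leq n-m$, each $y_t$ with $t\geq 1$ is represented by a map $L\to S^{n-m}$. If $y_0\neq 0$ then $H^{n-q}(M)\cong H_q(M)\neq 0$, so $n-q\geq m$. The obstructions to representing $y_0$ by a map $L\to S^{n-q}$ have coefficients in $\pi_{n-q+k}(S^{n-q})$ for $0<k<q-m$. These groups are stable, as $k\leq m-2$. Composing with a self-map of $S^{n-q}$ of degree $|\pi_k^S|$ kills each obstruction in turn, so $Ny_0$ is represented by a map $L\to S^{n-q}$. By cellular approximation, the product of all these maps deforms to a map
\[g\colon L\longrightarrow W=S^{n-q}\vee\bigvee_{t=1}^{r}S^{n-m}.\]

Define $\kappa\colon W\to G_+\wedge S^{n-q}$ to be the inclusion at the identity of $G$ on the first sphere, and to have Hurewicz image $u_t\times[S^{n-q}]$ on the sphere indexed by $t$. This is possible because $u_t$ is spherical by the Hurewicz theorem, and $S^{m-1}_+\wedge S^{n-q}\simeq S^{n-q}\vee S^{n-m}$ when $q=2m-1$. Let $\widehat{\kappa}$ be the $G$-equivariant extension of $\kappa$, and let $\gamma$ be the composite
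\[F\xrightarrow{\theta}G_+\wedge L\xrightarrow{1\wedge g}G_+\wedge W\xrightarrow{\widehat{\kappa}}G_+\wedge S^{n-q}.\]
It is equivariant and $\gamma\circ\partial$ is constant. The coefficients of the spheres of $W$ in $(1\wedge g)_*\theta_*(\iota)$ are $a(Ny_0),a(y_1),\ldots,a(y_r)$. Hence~\eqref{eq:w} gives $\gamma_*(\iota)=N\overline{w}\times[S^{n-q}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Localise all spaces and coefficients. As $j$ is null homotopic, the connecting map $G\to Y$ has a right homotopy inverse $\tau$, and the product $\tau\cdot\Omega w\colon Y\times\Omega S^q\to G$ is a homotopy equivalence. Since $H_*(\Omega S^q)$ is the tensor algebra on one generator, the maps $\tau_*$ and $x\mapsto x\overline{w}$ are injective and
\begin{equation}
\label{eq:split}
H_*(G)=\tau_*H_*(Y)\oplus H_*(G)\,\overline{w}.
\end{equation}
Let $Q$ be the mapping cone of $\tau$, based at the cone point, so that $\widetilde{H}_*(Q)=H_*(G)/\tau_*H_*(Y)$. Composing the integral map $\gamma$ with the natural map to $Q\wedge S^{n-q}$, and then localising, gives
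\[\Gamma\colon F\longrightarrow Q\wedge S^{n-q}.\]
By equivariance, $\Gamma_*(x\cdot\iota)$ is the image of $Nx\overline{w}\times[S^{n-q}]$. As $N$ is invertible, \eqref{eq:free} and~\eqref{eq:split} show that $\Gamma$ is a homology isomorphism. Its source is $(n-2)$-connected and its target is the suspension of a connected space, so $\Gamma$ is a homotopy equivalence. But $\Gamma\circ\partial$ is null homotopic. Therefore so is $\partial$, and $f$ is inert.
\end{proof}

\begin{remark}
If $q=m$ then $N=1$, so Theorem~\ref{thm:criterion} holds integrally. It contains~\cite[Theorem 1.1]{T}, since $j$ is null homotopic whenever $w$ has a left homotopy inverse.
\end{remark}

\section{Splitting off the loops on an odd sphere}
\label{sec:sphere}

We now find a map $w$ to which Theorem~\ref{thm:criterion} applies.

\begin{proposition}
\label{prop:sphere}
Let $M$ and $b$ be as in Theorem~\ref{thm:main}. Let $q$ be the least odd integer with $\pi_q(M)\otimes\mathbb{Q}\neq 0$, and let $w$ generate a $\mathbb{Z}$-summand of $\pi_q(M)$. Then $j\colon Y\to S^q$ is null homotopic after localising away from the primes $p\leq b$.
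\end{proposition}

In this section spaces are localised away from these primes, and coefficients lie in the corresponding subring $R$ of $\mathbb{Q}$. Dimensions refer to complexes before localisation. Let $\ell$ be the least prime greater than $b$. Then
\begin{equation}
\label{eq:ell}
m\leq n-m\leq 2\ell-4.
\end{equation}
We use three classical facts. The first two are due to Serre~\cite{S} and the third to Cartan~\cite{C}.
\begin{itemize}
\item[(A)] For odd $k$, $\pi_{k+t}(S^k)\otimes R=0$ if $0<t\leq 2\ell-4$. Hence $[Z,S^k]\cong H^k(Z)$ for any complex $Z$ of dimension at most $k+n-m$.
\item[(B)] The double suspension $S^{2m-1}\to\Omega^2S^{2m+1}$ is $(2m\ell-3)$-connected.
\item[(C)] If $\pi$ is a finitely generated abelian group, $k\geq m$ and $k+2\leq t\leq 2m$, then $H^t(K(\pi,k))$ is spanned by products of two classes of degree $k$. In particular, it is zero unless $k=m$ and $t=2m$. (Steenrod powers do not contribute, as they raise degree by at least $2\ell-2\geq m+2$.)
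\end{itemize}

Let $X=M\cup_w e^{q+1}$, a complex of dimension $n$. Let $\rho\colon X\to S^{q+1}$ be the pinch map, and let $e\in H^{q+1}(X)$ be the pullback of the fundamental class along $\rho$.

\begin{lemma}
\label{lem:product}
If $q+1<2m$ then $e=0$. If $q+1=2m$ then $e=\sum_t x_ty_t$ for some $x_t,y_t\in H^m(X)$.
\end{lemma}

\begin{proof}
Let $P_k$ be the $k$th Postnikov section of $M$, and build $P=P_{q-1}$ by attaching cells to $X$. Under the isomorphisms $H_{q+1}(P,M)\cong\pi_{q+1}(P,M)\cong\pi_q(M)$, the cell $e^{q+1}$ corresponds to $w$. As $w$ generates a free summand, $H^{q+1}(P,M)\to H^{q+1}(X,M)$ is onto. Hence $e$ is the restriction of a class in $H^{q+1}(P)$.

If $q=m$ then $P$ is contractible. Otherwise, for $m<k\leq q-1$ there is a Serre exact sequence
\[H^{q+1}(P_{k-1})\longrightarrow H^{q+1}(P_k)\longrightarrow H^{q+1}(K(\pi_k(M),k)),\]
since $q+1\leq m+k-1$. Its last term is zero by (C). So $e$ is pulled back from $P_m=K(\pi_m(M),m)$, and (C) gives the result.
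\end{proof}

Let $J\simeq\Omega S^{2m+1}$ be the James construction on $S^{2m}$, and let $J_k=S^{2m}\cup e^{4m}\cup\cdots\cup e^{2mk}$ be its $k$th stage. The next lemma is well known (compare~\cite{To}). We include a proof, whose last step is like that of~\cite[Proposition 2.3]{BCHST}.

\begin{lemma}
\label{lem:james}
The adjoint $S^{2m-1}\to\Omega J_{\ell-2}$ of the inclusion of the bottom cell has a left homotopy inverse.
\end{lemma}

\begin{proof}
Let $d=2m(\ell-1)-1$, and let $\Psi$ be the homotopy fibre of the map $S^d\to J_{\ell-2}$ attaching the next cell. That cell determines a map $\Psi\to\Omega J_{\ell-1}\to\Omega J$, which is $(d+1)$-connected by the Blakers--Massey theorem. So by (B), $H_t(\Psi)\cong H_t(S^{2m-1})$ for $t\leq d$.

Suppose that $t>d$ is least with $H_t(\Psi)\neq 0$. In the Serre spectral sequence for $\Psi\to S^d\to J_{\ell-2}$, the rows below row $t$ are concentrated in total degrees at most $2m(\ell-2)+2m-1=d$. Thus $H_t(\Psi)$ survives, contradicting $H_t(S^d)=0$. Hence $\Psi\simeq S^{2m-1}$. The connecting map $\Omega J_{\ell-2}\to\Psi$ is an isomorphism on $\pi_{2m-1}$, so it provides the left inverse.
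\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
If $e=0$ then $w^*\colon H^q(M)\to H^q(S^q)$ is onto. By (A), $w$ has a left homotopy inverse, so $j$ is null homotopic.

Suppose that $e\neq 0$. By Lemma~\ref{lem:product}, $q=2m-1$ and $e=\sum_t x_ty_t$. In particular $r_m\geq 1$, so $m$ is even by the minimality of $q$. By (A), the suspensions of $x_t$ and $y_t$ are represented by maps $\Sigma X\to S^{m+1}$. These give maps
\[\Sigma X\wedge X\longrightarrow S^{m+1}\wedge X\cong S^m\wedge\Sigma X\longrightarrow S^{2m+1}.\]
Adding over $t$ and taking the adjoint, we obtain $h\colon X\wedge X\to J$ with $h^*(z)=\sum_t x_t\times y_t$, where $z\in H^{2m}(J)$ is the generator.

We claim that $h$ deforms into $J_{\ell-2}$. The other cells of $J$ have dimension at least $2m(\ell-1)$, and~\eqref{eq:ell} gives
\[n\leq m+2(\ell-2)\leq m(\ell-1).\]
So the claim holds for dimensional reasons unless $m=2$ and $n=2\ell-2$. In that case $r_2=1$, by the definition of $b$. Then $h^*(z)=\lambda\,x\times x$ and $e=\lambda x^2$, where $x$ generates $H^2(X)$ and $\lambda\neq 0$. The only obstruction is the pullback of the generator $z^{\ell-1}$ of $H^{2n}(J)$, which is a multiple of $x^{\ell-1}\times x^{\ell-1}$. As $e$ vanishes on $M$, the class $x^2$ is torsion in $H^4(M)$, and so $n>4$ by duality. Therefore $x^{\ell-1}$ is a torsion element of $H^n(X)\cong H^n(M)\cong R$, and is zero. This proves the claim.

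Let $\overline{\Delta}\colon X\to X\wedge X$ be the reduced diagonal. The two composites
\[X\xrightarrow{\overline{\Delta}}X\wedge X\xrightarrow{h}J_{\ell-2}
\qquad\text{and}\qquad
X\xrightarrow{\rho}S^{2m}\hookrightarrow J_{\ell-2}\]
both pull $z$ back to $e$. By (A), applied to their adjoints, they are homotopic in $J$. They are then homotopic in $J_{\ell-2}$, because $n+1<2m(\ell-1)$.

The null homotopy of $w\circ j$ gives a coextension $\epsilon\colon\Sigma Y\to X$ with $\rho\circ\epsilon\simeq\Sigma j$. The composite $\overline{\Delta}\circ\epsilon$ factors through the reduced diagonal of the suspension $\Sigma Y$, so it is null homotopic. Hence
\[\Sigma Y\xrightarrow{\Sigma j}S^{2m}\hookrightarrow J_{\ell-2}\]
is null homotopic, as is its adjoint $Y\xrightarrow{j}S^{2m-1}\to\Omega J_{\ell-2}$. By Lemma~\ref{lem:james}, $j$ is null homotopic.
\end{proof}

\section{Local inertness}
\label{sec:local}

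It remains to combine the two steps and to compare hypotheses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $w$ as in Proposition~\ref{prop:sphere} and localise away from the primes $p\leq b$, so that $j$ is null homotopic. Since $q-m<m\leq 2\ell-4$, the integer $N$ is invertible by (A). Now apply Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
As $r_m\geq 1$, duality gives $H_{n-m}(M;\mathbb{Z})\neq 0$, so $n\geq 2m$. Suppose that $\pi_q(M)\otimes\mathbb{Q}=0$ for every odd $q\leq 2m-1$. Then the minimal Sullivan model of $M$ is zero in those degrees. So $r_q=0$ for every such $q$. The model also has no nonzero coboundary in degree $2m$, so $\mathrm{Sym}^2H^m(M;\mathbb{Q})\to H^{2m}(M;\mathbb{Q})$ is injective. This contradicts the hypotheses of both (1) and (2). Hence Theorem~\ref{thm:main} applies, and (1) follows.

For (2) we check that $b\leq B$. If $m=2$ then $s=2$ and $B=\frac{n+r_2}{2}\geq b$. If $m>2$ and $s=m$, then
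\[B=\frac{n-m+3+(r_m-1)(m-1)}{2}\geq b.\]
If $s>m$, then $r_m,r_s\geq 1$ and $s\leq 2m-2$, so
\[B\geq\frac{n+(m-1)+3-(2m-2)}{2}=\frac{n-m+4}{2}>b.\qedhere\]
\end{proof}

\begin{remark}
The last step of the proof in~\cite{BCHST} applies part (1) of Theorem~\ref{thm:source} to an $s$-connected complex of dimension $n+\sum_{k\in\mathcal{S}}r_k(k-1)$. As written, this calls for inverting the primes up to $B+\frac{s-2}{2}$. The proof above establishes the stated bound $B$ for all $s$.
\end{remark}

\begin{remark}
Let $M$ be simply-connected and $6$-dimensional with $r_2\geq 2$. Then $\dim\mathrm{Sym}^2H^2(M;\mathbb{Q})>r_2=r_4$, so $\pi_3(M)\otimes\mathbb{Q}\neq 0$. By Theorem~\ref{thm:main}, $f$ is inert after localising away from $2$ and $3$, whatever the value of $r_2$. In~\cite[Corollary 3.4]{BCHST} the primes $p\leq 3+\frac{r_2}{2}$ are inverted.
\end{remark}

\end{document}
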